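\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\til}[1]{\widetilde{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{section}

\title[Right identities, projective modules and quivers]{Right identities, projective modules and quivers for monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Margolis and Steinberg describing the projective indecomposable modules of a finite right Fountain monoid with right invertible sandwich matrices and the quiver of a finite monoid whose idempotents generate an $\mathscr R$-trivial monoid. The main step, valid over any commutative ring, is an explicit right identity for the span of a left ideal generated by idempotents. We also show that right invertibility of the sandwich matrices implies the right Fountain property.
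\end{abstract}

\maketitle

\section{Introduction}

Much of the current interest in monoid algebras goes back to Bidigare, Hanlon and Rockmore~\cite{BHR}, who used the face monoid of a hyperplane arrangement to find the eigenvalues of several shuffling schemes, and to Brown~\cite{Brown}, who carried their method over to left regular bands. The finer structure of these algebras was then worked out one family at a time. Projective modules and quivers were described for left regular bands by Saliola~\cite{Saliola} and for $\mathscr J$-trivial monoids by Denton, Hivert, Schilling and Thi\'ery~\cite{DHST}. Margolis and Steinberg treated a class of regular monoids in~\cite{rrbg} and $\mathscr R$-trivial monoids in~\cite{DO}.

These descriptions were unified in~\cite{MS}, in the setting of right Fountain monoids. Each idempotent $e$ of such a monoid $M$ has a generalized $\mathscr L$-class $\til L_e$, on which $M$ acts from the left by partial maps and the maximal subgroup $G_e$ acts from the right. In good characteristic, the modules $\Bbbk\til L_e\otimes_{\Bbbk G_e}V$, with $V$ simple, are the projective indecomposables exactly when the sandwich matrices of $M$ are right invertible~\cite[Theorem~4.7]{MS}. From this one obtains the quiver of every monoid in $\mathbf{ER}$, the class of finite monoids whose idempotents generate an $\mathscr R$-trivial monoid~\cite[Theorem~5.10]{MS}. We reprove both theorems in full, as Theorems~\ref{t:main} and~\ref{t:quiver}.

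The original proof of projectivity is by counting. It finds the top of each candidate module, compares the endomorphism algebras of simple modules for $M$ and for $G_e$, and computes Wedderburn multiplicities. This shows that $\Bbbk M$ is a projective cover of a sum of candidates, which then turns out to have dimension $|M|$.

We replace the count by a formula. The module $\Bbbk\til L_e$ is the quotient of $\Bbbk Me$ by the span of a left ideal $N$ generated by idempotents, so it is projective as soon as $\Bbbk N$ has a right identity. A right inverse of the sandwich matrix of a $\mathscr J$-class $J$ provides an element $c_{J,N}\in\Bbbk N$ that acts as a right identity on $J\cap N$ up to lower terms. Then
\[1-\Bigl(\prod_J(1-c_{J,N})\Bigr)^{|M|}\]
is a right identity for $\Bbbk N$, because right multiplication by the product is strictly triangular on $N$ for the $\mathscr R$-order. The same triangularity shows that the candidate modules have the correct tops. In the computation of the quiver, we recognize the equivalence relation of~\cite{MS} as the kernel of a linear map. This removes the need for transversals and for the construction of a pair of inverse isomorphisms.

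The argument also gives a little more than~\cite{MS}. The criterion for $\Bbbk\til L_e$ to be projective holds in every characteristic, and indeed over commutative rings. Moreover, right invertibility of the sandwich matrices forces $M$ to be right Fountain.

The idea of raising a product of this shape to a high power is not ours. For $\mathscr R$-trivial monoids, Berg, Bergeron, Bhargava and Saliola~\cite[Section~3]{BBBS} use the $\mathscr R$-order to show that the powers of a product of factors $1-g^{\omega}$ stabilize. Their work builds on Norton's study of $0$-Hecke algebras~\cite{Norton}; see also~\cite{DHST}. We combine their idea with Munn's description~\cite{Munn} of the algebra of a regular $\mathscr J$-class. Explicit idempotents give projectivity over commutative rings for left regular bands in~\cite{MSS}. Stein~\cite[Theorem~3.11]{Stein} proves projectivity of analogous modules for certain reduced $E$-Fountain semigroups by passing to a category algebra. We know of no proof of the two theorems in their full generality other than that of~\cite{MS}. No result of~\cite{MS} is assumed here, and we point out the statements that have a counterpart there.

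The paper is arranged as follows. Section~\ref{s:prelim} collects the textbook material that we use. Section~\ref{s:fountain} concerns the classes $\til L_e$. Projective modules are treated in Section~\ref{s:proj} and quivers in Section~\ref{s:quiver}.

\section{Preliminaries}\label{s:prelim}

Throughout, $M$ is a finite monoid and $\Bbbk$ is a field. The span in $\Bbbk M$ of a subset $S\subseteq M$ is written $\Bbbk S$. The \emph{terms} of an element of $\Bbbk M$ are the elements of $M$ that occur in it with non-zero coefficient.

\subsection{Finite monoids}
The facts recalled here can be found in~\cite{CP} and~\cite[Chapter~1]{book}. We write $E(M)$ for the set of idempotents and $m^{\omega}$ for the idempotent power of $m$. Green's relations $\mathscr L$, $\mathscr R$ and $\mathscr J$ identify elements that generate the same left, right and two-sided ideal, and the classes of $m$ are $L_m$, $R_m$ and $J_m$. We write $x<_{\mathscr R}y$ for $xM\subsetneq yM$, and similarly for $<_{\mathscr L}$. Ideals may be empty. A left ideal is \emph{generated by idempotents} if it is a union of sets $Mu$ with $u\in E(M)$.

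Finite monoids are \emph{stable}: $xy\mathrel{\mathscr J}y$ implies $xy\mathrel{\mathscr L}y$, and dually. For $e\in E(M)$, let $G_e$ be the group of units of $eMe$ and let
\[I(e)=\{m\in M\mid e\notin MmM\}.\]
This is an ideal that depends only on $J_e$. We have $MeM\setminus I(e)=J_e$ and, by stability,
\begin{equation}\label{eq:stable}
Me\setminus I(e)=L_e,\qquad eM\setminus I(e)=R_e,\qquad eMe\setminus I(e)=G_e.
\end{equation}
Two idempotents $e,u$ are $\mathscr J$-equivalent if and only if $e=ss'$ and $u=s's$ for some $s\in eMu$ and $s'\in uMe$.

A $\mathscr J$-class $J$ is \emph{regular} if it contains an idempotent $e$, and then each of its $\mathscr L$-classes contains one. The group $G_e$ acts freely on the right of $L_e$ and on the left of $R_e$. Choose orbit representatives $\rho_a\in L_e$, for $a\in A$, and $\lambda_b\in R_e$, for $b\in B$. By Rees's theorem, each element of $J$ has a unique expression $\rho_ag\lambda_b$ with $g\in G_e$. The \emph{sandwich matrix} of $J$ is the $B\times A$ matrix $P$ whose $(b,a)$-entry is $\lambda_b\rho_a$ if this lies in $G_e$, and is $0$ otherwise. Right invertibility of $P$ always refers to the ring $\Bbbk G_e$. The first part of the next lemma is essentially due to Munn~\cite{Munn}. It shows that this property does not depend on the choices made.

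\begin{Lemma}\label{l:munn}
Let $e\in E(M)$ and $J=J_e$, and write $\equiv$ for congruence modulo $\Bbbk I(e)$. The sandwich matrix of $J$ is right invertible if and only if there is $c\in\Bbbk J$ with $xc\equiv x$ for all $x\in J$. In that case, for each left ideal $N$ of $M$ there is $c_{J,N}\in\Bbbk N$ such that, for $x\in J$,
\[xc_{J,N}\equiv\begin{cases}x,&\text{if } x\in N,\\ 0,&\text{if } x\notin N.\end{cases}\]
\end{Lemma}

\begin{proof}
The assignment $Q\mapsto\widehat Q=\sum_{a,b}\rho_aQ(a,b)\lambda_b$ is a linear bijection from the $A\times B$ matrices over $\Bbbk G_e$ to $\Bbbk J$, and $\widehat{Q_1}\widehat{Q}\equiv\widehat{Q_1PQ}$. So $c=\widehat Q$ has the required property if and only if $Q_1PQ=Q_1$ for all $Q_1$, that is, if and only if $PQ$ is the identity matrix.

Let $c_{J,N}$ be obtained from $c$ by deleting the terms outside $N$. For $x,y\in J$, either $xy\in I(e)$ or $xy\mathrel{\mathscr L}y$, and in the second case $xy\in N$ exactly when $y\in N$. Hence, modulo $\Bbbk I(e)$, the element $xc_{J,N}$ is obtained from $xc\equiv x$ by deleting the terms outside $N$.
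\end{proof}

\subsection{Finite dimensional algebras}
Our reference is~\cite{ASS}. The radical $\rad(Y)$ of a finite dimensional module $Y$ over a finite dimensional algebra $\Lambda$ is the intersection of its maximal submodules, and it equals $\rad(\Lambda)Y$. A \emph{projective cover} is a surjection from a projective module $Y$ whose kernel lies in $\rad(Y)$. The projective indecomposable modules are the projective covers of the simple modules.

Suppose that every simple $\Lambda$-module has endomorphism algebra $\Bbbk$. The \emph{quiver} of $\Lambda$ then has the isomorphism classes of simple modules as vertices, with $\dim\Ext^1_\Lambda(S,S')$ arrows from $S$ to $S'$. If $Y$ is the projective cover of $S$, then
\begin{equation}\label{eq:ext}
\Ext^1_\Lambda(S,S')\cong\Hom_\Lambda(\rad(Y),S').
\end{equation}

\subsection{The representation theory of finite monoids}\label{ss:rep}
Let $e\in E(M)$. By~\eqref{eq:stable}, we may regard $\Bbbk R_e$ as the $\Bbbk G_e$-$\Bbbk M$-bimodule $\Bbbk[eM]/\Bbbk[eI(e)]$. For a $\Bbbk G_e$-module $V$, put
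\[\Coind_{G_e}(V)=\Hom_{\Bbbk G_e}(\Bbbk R_e,V),\qquad C_e=\Coind_{G_e}(\Bbbk G_e).\]
There is a homomorphism of $\Bbbk M$-$\Bbbk G_e$-bimodules $T\colon\Bbbk Me\to C_e$, given for $x\in Me$ and $r\in R_e$ by
\[T(x)(r)=\begin{cases}rx,&\text{if } rx\in G_e,\\ 0,&\text{otherwise.}\end{cases}\]
It vanishes on $Me\setminus L_e=I(e)e$. Evaluation at the $\lambda_b$ identifies $C_e$ with the right $\Bbbk G_e$-module of columns indexed by $B$, and the $T(\rho_a)$ are the columns of $P$. Therefore \emph{$T$ is onto if and only if $P$ is right invertible}.

We say that $\Bbbk$ has \emph{good characteristic} if its characteristic divides none of the orders $|G_e|$. Assume this. Each simple $\Bbbk G_e$-module has the form $V=\Bbbk G_e\varepsilon$ for a primitive idempotent $\varepsilon\in\Bbbk G_e$. Then $Y\otimes_{\Bbbk G_e}V\cong Y\varepsilon$ for each right $\Bbbk G_e$-module $Y$, and $\Coind_{G_e}(V)=C_e\varepsilon$. The Clifford--Munn--Ponizovski\u{\i} theorem (see~\cite{GMS} or~\cite[Theorem~5.5]{book}) says that the submodule
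\[V^{\sharp}=T(\Bbbk Me)\varepsilon\subseteq\Coind_{G_e}(V)\]
is simple, with $eV^\sharp\cong V$. It also says that each simple $\Bbbk M$-module arises exactly once in this way, as $e$ runs over representatives of the regular $\mathscr J$-classes and $V$ runs over the simple $\Bbbk G_e$-modules up to isomorphism. Restriction embeds $\End_{\Bbbk M}(V^\sharp)$ in $\End_{\Bbbk G_e}(V)$, so the quiver of $\Bbbk M$ is defined whenever $\Bbbk$ splits all the groups $G_e$.

\section{Fountain monoids}\label{s:fountain}

Write $x\mathrel{\til{\mathscr L}}y$ if $x$ and $y$ are fixed on the right by the same idempotents of $M$, and let $\til L_x$ be the class of $x$. Following~\cite{MS}, we call $M$ \emph{right Fountain} if there is an idempotent in every $\til{\mathscr L}$-class. Clearly $L_x\subseteq\til L_x$. Since $Mu=\{x\mid xu=x\}$ for $u\in E(M)$, \emph{a left ideal generated by idempotents is a union of $\til{\mathscr L}$-classes}. In particular, $\til L_e\subseteq Me$ for $e\in E(M)$, and we put
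\[N_e=Me\setminus\til L_e.\]

\begin{Prop}\label{p:char}
Let $M$ be right Fountain, $e\in E(M)$ and $x\in Me$. The following conditions are equivalent.
\begin{enumerate}
\item $x\in N_e$.
\item $x\in Mu$ for some idempotent $u<_{\mathscr L}e$.
\item $x\in xI(e)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Assume (1) and pick an idempotent $u\in\til L_x$. Then $x\in Mu$ and $u\in Me$, while $u\notin L_e$ because $x\notin\til L_e$. This gives (2). If (2) holds, then $x=xu$ and $u\in I(e)$ by~\eqref{eq:stable}, which gives (3). Finally, if $x=xm$ with $m\in I(e)$, then the idempotent $m^\omega\in I(e)$ fixes $x$ but not $e$, so (1) holds.
\end{proof}

Part (2) of the following corollary is the triangularity mentioned in the introduction. Part (3) corresponds to~\cite[Corollary~3.5]{MS}.

\begin{Cor}\label{c:basic}
Let $M$ be right Fountain and $e\in E(M)$.
\begin{enumerate}
\item $N_e$ is a left ideal generated by idempotents, and $N_e\subseteq I(e)$.
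\item If $x\in\til L_e$ and $m\in I(e)$, then $xm<_{\mathscr R}x$.
\item The quotient $\Bbbk\til L_e=\Bbbk Me/\Bbbk N_e$ is a $\Bbbk M$-$\Bbbk G_e$-bimodule. Up to isomorphism, the underlying $\Bbbk M$-module depends only on $J_e$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) is immediate from the proposition. If (2) failed, we would have $x\in xmM\subseteq xI(e)$.

For (3), let $u\in E(M)$, $s\in eMu$ and $s'\in uMe$ satisfy $ss'=e$ and $s's=u$. Right multiplication by $s$ and by $s'$ gives inverse bijections between $Me$ and $Mu$. If $x\in Me$ and $x=xm$ with $m\in I(e)=I(u)$, then $xs=xs(s'ms)$. Hence $N_es\subseteq N_u$ and, by symmetry, $N_us'\subseteq N_e$. Thus $\Bbbk\til L_e\cong\Bbbk\til L_u$. The case $u=e$, $s\in G_e$ gives the action of $G_e$.
\end{proof}

\begin{Prop}\label{p:automatic}
If all sandwich matrices of $M$ are right invertible, then $M$ is right Fountain.
\end{Prop}

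\begin{proof}
Given $x\in M$, choose an idempotent $e$ with $xe=x$ and with $MeM$ minimal. Then $x\notin xI(e)$, for if $xm=x$ with $m\in I(e)$, then $(me)^\omega$ would fix $x$ and generate a smaller ideal.

We claim that $e\in\til L_x$. Let $u\in E(M)$. If $eu=e$, then $xu=x$. Conversely, suppose that $xu=x$ but that $e$ lies outside $N=Mu$. From $x(eu)=x$ we get $eu\notin I(e)$, and so $eu\in J_e\cap N$. Lemma~\ref{l:munn} now gives
\[(eu-e)c_{J_e,N}\in eu+\Bbbk I(e).\]
Multiplying on the left by $x$, which annihilates $eu-e$, we find that $x\in\Bbbk[xI(e)]$. This is a contradiction.
\end{proof}

\section{Projective indecomposable modules}\label{s:proj}

The next proposition is the heart of the paper.

\begin{Prop}\label{p:identity}
Suppose that all sandwich matrices of $M$ are right invertible, and let $N$ be a left ideal of $M$ generated by idempotents. Put
\[t=\prod_J(1-c_{J,N}),\]
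where $J$ runs over the regular $\mathscr J$-classes in any order. Then $1-t^{|M|}$ belongs to $\Bbbk N$ and is a right identity for $\Bbbk N$.
\end{Prop}

\begin{proof}
Each $c_{J,N}$ lies in $\Bbbk N$, so $1-t^{|M|}\in\Bbbk N$. We must show that $Nt^{|M|}=0$.

Let $x\in N$. By Proposition~\ref{p:automatic}, there is an idempotent $e\in\til L_x$, and $e\in N$ because $N$ is a union of $\til{\mathscr L}$-classes. Right multiplication by any factor of $t$ preserves both $\Bbbk[N\cap MeM]$ and $\Bbbk I(e)$. By Lemma~\ref{l:munn}, the factor indexed by $J_e$ sends the first of these spaces into the second. Hence $et\in\Bbbk I(e)$.

By Corollary~\ref{c:basic}(2), every term of $xt=x(et)$ is strictly $\mathscr R$-below $x$. These terms lie in $N$ again, so the argument can be repeated. No strictly descending chain in $M$ has $|M|+1$ elements, and therefore $xt^{|M|}=0$.
\end{proof}

\begin{Thm}\label{t:projective}
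All sandwich matrices of $M$ are right invertible if and only if $M$ is right Fountain and $\Bbbk\til L_e$ is a projective $\Bbbk M$-module for each $e\in E(M)$.
\end{Thm}

\begin{proof}
Suppose that the sandwich matrices are right invertible. Then $M$ is right Fountain by Proposition~\ref{p:automatic}. By Corollary~\ref{c:basic}(1) and Proposition~\ref{p:identity}, $\Bbbk N_e$ has a right identity, and right multiplication by it retracts $\Bbbk Me$ onto $\Bbbk N_e$. So $\Bbbk\til L_e$ is isomorphic to a direct summand of the projective module $\Bbbk Me$.

For the converse, we first show that $\Bbbk M/\Bbbk N$ is projective for each left ideal $N$ generated by idempotents, by induction on $|M\setminus N|$. If $N\neq M$, then $1\notin N$, so we can choose an $\mathscr L$-minimal idempotent $u$ outside $N$. We have $N_u\subseteq N$ by Proposition~\ref{p:char}, and $\til L_u\cap N=\emptyset$ because $u\notin N$. Thus there is an exact sequence
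\[0\longrightarrow\Bbbk\til L_u\longrightarrow\Bbbk M/\Bbbk N\longrightarrow\Bbbk M/\Bbbk[N\cup Mu]\longrightarrow0.\]
Its outer modules are projective, and hence so is the middle one.

Now let $e\in E(M)$ and let $N$ be generated by the idempotents of $J_e$, so that $J_e\subseteq N\subseteq MeM$. As $\Bbbk M/\Bbbk N$ is projective, $\Bbbk N=\Bbbk Mc$ for an idempotent $c$. Then $xc=x$ for all $x\in J_e$. Deleting the terms of $c$ that lie in $I(e)$ produces the element required in Lemma~\ref{l:munn}.
\end{proof}

\begin{Rmk}
Lemma~\ref{l:munn}, Section~\ref{s:fountain} and the two results just proved hold, with the same proofs, when $\Bbbk$ is any non-zero commutative ring with unit.
\end{Rmk}

Let $M$ be right Fountain. Since $N_e\subseteq I(e)$, the map $T$ induces a bimodule homomorphism
\[\tau\colon\Bbbk\til L_e\longrightarrow C_e\]
with the same image as $T$. Denote its kernel by $\Omega_e$. The following proposition takes the place of~\cite[Proposition~4.3 and Corollary~4.5]{MS}.

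\begin{Prop}\label{p:radical}
If $M$ is right Fountain and $e\in E(M)$, then $\Omega_e\subseteq\rad(\Bbbk\til L_e)$.
\end{Prop}

\begin{proof}
Suppose that a maximal submodule $Y$ does not contain $\Omega_e$, and write $e=y+w$ with $y\in Y$ and $w\in\Omega_e$. The part of $ew$ supported on $G_e$ is $\tau(w)(e)=0$, so all terms of $ew$ lie in $I(e)$ by~\eqref{eq:stable}. For $x\in\til L_e$, we have
\[x=xe=xy+x(ew).\]
Here $xy\in Y$, and each term of $x(ew)$ is strictly $\mathscr R$-below $x$ by Corollary~\ref{c:basic}(2). By induction on the $\mathscr R$-order, $Y$ contains all of $\til L_e$, a contradiction.
\end{proof}

We can now prove~\cite[Theorem~4.7]{MS}.

\begin{Thm}\label{t:main}
Let $M$ be a finite right Fountain monoid, let $\Bbbk$ have good characteristic, and let the idempotents $e_1,\ldots,e_n$ represent the regular $\mathscr J$-classes. The following conditions are equivalent.
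\begin{enumerate}
\item For every $i$, the sandwich matrix of $J_{e_i}$ is right invertible over $\Bbbk G_{e_i}$.
\item For every $i$ and every simple $\Bbbk G_{e_i}$-module $V$, the module $\Coind_{G_{e_i}}(V)$ is simple.
\item For every $i$ and every simple $\Bbbk G_{e_i}$-module $V$, the module $\Bbbk\til L_{e_i}\otimes_{\Bbbk G_{e_i}}V$ is the projective cover of $V^\sharp$.
\end{enumerate}
\end{Thm}

\begin{proof}
Write $e=e_i$ and $V=\Bbbk G_e\varepsilon$ as in Subsection~\ref{ss:rep}. The identity of $\Bbbk G_e$ is a sum of primitive idempotents, so $T$ is onto if and only if $T(\Bbbk Me)\varepsilon=C_e\varepsilon$ for every $\varepsilon$. The left side is the simple module $V^\sharp$ and the right side is $\Coind_{G_e}(V)$. Hence (1) and (2) are equivalent.

Assume (1). By Theorem~\ref{t:projective}, $\Bbbk\til L_e$ is projective, and so is its direct summand $\Bbbk\til L_e\varepsilon\cong\Bbbk\til L_e\otimes_{\Bbbk G_e}V$. The map $\tau$ sends this summand onto $V^\sharp$ with kernel $\Omega_e\varepsilon$. By Proposition~\ref{p:radical},
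\[\Omega_e\varepsilon\subseteq\rad(\Bbbk M)\,\Bbbk\til L_e\,\varepsilon=\rad(\Bbbk\til L_e\varepsilon).\]
This proves (3).

Assume (3). Each $\Bbbk\til L_{e_i}$ is a direct sum of modules $\Bbbk\til L_{e_i}\varepsilon$, and so is projective. By Corollary~\ref{c:basic}(3), $\Bbbk\til L_u$ is then projective for every $u\in E(M)$, and Theorem~\ref{t:projective} gives (1).
\end{proof}

Applying the theorem to the opposite monoid and taking vector space duals gives the description of the injective indecomposable modules in~\cite[Theorem~4.8]{MS}.

\section{Quivers of some right Fountain monoids}\label{s:quiver}

In this section, $\Bbbk$ has good characteristic and is a splitting field for every maximal subgroup of $M$. A $\Bbbk G_f$-$\Bbbk G_e$-bimodule is viewed as a $\Bbbk[G_f\times G_e]$-module by $(g,h)z=gzh^{-1}$, and $D(V)$ denotes the contragredient of $V$. If $S\subseteq M$ and $Y$ is a $\Bbbk M$-module, then $SY$ is the span of the vectors $sy$ with $s\in S$ and $y\in Y$.

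We begin with~\cite[Theorem~5.3]{MS}. As in that paper, the proof is by adjunction.

\begin{Thm}\label{t:reduction}
Suppose that all sandwich matrices of $M$ are right invertible. Let $e,f\in E(M)$, and let $V$ and $W$ be simple modules for $\Bbbk G_e$ and $\Bbbk G_f$, respectively. Then $\Omega_e=\rad(\Bbbk\til L_e)$, and the number of arrows from $V^\sharp$ to $W^\sharp$ in the quiver of $\Bbbk M$ equals the multiplicity of $W\otimes D(V)$ in $f\Omega_e/fI(f)\Omega_e$.
\end{Thm}

\begin{proof}
By Proposition~\ref{p:automatic}, Theorem~\ref{t:main} applies. Thus $\Bbbk\til L_e/\Omega_e\cong C_e$ is semisimple, and Proposition~\ref{p:radical} gives $\Omega_e=\rad(\Bbbk\til L_e)$. The projective cover of $V^\sharp$ therefore has radical $\Omega_e\otimes_{\Bbbk G_e}V$, and $W^\sharp=\Coind_{G_f}(W)$. By~\eqref{eq:ext} and two applications of the hom-tensor adjunction,
\begin{align*}
\Ext^1_{\Bbbk M}(V^\sharp,W^\sharp)
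&\cong\Hom_{\Bbbk M}\bigl(\Omega_e\otimes_{\Bbbk G_e}V,\ \Hom_{\Bbbk G_f}(\Bbbk R_f,W)\bigr)\\
&\cong\Hom_{\Bbbk[G_f\times G_e]}\bigl(\Bbbk R_f\otimes_{\Bbbk M}\Omega_e,\ W\otimes D(V)\bigr).
\end{align*}
As $\Bbbk R_f=\Bbbk[fM]/\Bbbk[fI(f)]$, we have $\Bbbk R_f\otimes_{\Bbbk M}\Omega_e\cong f\Omega_e/fI(f)\Omega_e$. Finally, $\Bbbk[G_f\times G_e]$ is semisimple and $W\otimes D(V)$ is absolutely simple, so the dimension of the last hom-space is the stated multiplicity.
\end{proof}

\subsection{Quivers of monoids in $\mathbf{ER}$}
Assume from now on that $M\in\mathbf{ER}$. Then $\mathscr R$-equivalent idempotents $u,v$ of $M$ are equal, since $uv=v$ and $vu=u$ make them $\mathscr R$-equivalent in the submonoid generated by $E(M)$.

Fix $e\in E(M)$. An element $x\in L_e$ acts on $R_e$ by the partial map $r\mapsto rx$, which is defined when $rx\in R_e$, that is, when $rx\in G_e$. For $x,y\in L_e$, write $x\sim y$ if they act by the same partial map. This is just the condition $T(x)=T(y)$. The next proposition corresponds to~\cite[Propositions~4.10 and~5.4]{MS}, where the element $x^*$ of the proof also appears.

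\begin{Prop}\label{p:ER}
The set $T(L_e)$ is a $\Bbbk$-basis of $C_e$. Consequently, the sandwich matrix of $J_e$ is right invertible, and $\ker T$ is spanned by $I(e)e$ together with the differences $x-y$ for $x,y\in L_e$ with $x\sim y$.
\end{Prop}

\begin{proof}
For $r\in R_e$, let $\delta_r\in C_e$ send $gr$ to $g$ for each $g\in G_e$, and vanish on the other orbits. Since $G_e$ acts freely on $R_e$, the $\delta_r$ form a $\Bbbk$-basis of $C_e$.

Let $x\in L_e$. If $mx=e$, then $r=em$ lies in $R_e$ and $rx=e$. For any $r\in R_e$ with $rx=e$, the element $xr$ is an idempotent of $R_x$. So if $r'\in R_e$ also satisfies $r'x=e$, then $xr=xr'$, whence $r=rxr=rxr'=r'$. Call this unique element $x^*$. For $r\in R_e$ and $g\in G_e$, uniqueness shows that $rx=g$ if and only if $r=gx^*$. Thus $T(x)=\delta_{x^*}$; in particular, $x$ acts on $R_e$ by a partial injection.

Every $r\in R_e$ is of the form $x^*$: if $rm=e$, take $x=me$. So $T$ maps $L_e$ onto a basis of $C_e$. As $T$ vanishes on $I(e)e$, the remaining assertions follow.
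\end{proof}

Now let $f\in E(M)$ as well, and put $Z=fI(f)I(e)e$. Let $\approx$ be the smallest equivalence relation on $fMe$ that identifies all elements of $Z$ and satisfies
\[zx\approx zy\qquad\text{for all } z\in fI(f) \text{ and all } x,y\in L_e \text{ with } x\sim y.\]
Let $X$ be the set of $\approx$-classes disjoint from $Z$. The group $G_f\times G_e$ preserves $Z$ and permutes the displayed pairs, so it acts on $X$. For $z\in fMe$, let $[z]\in\Bbbk X$ be the class of $z$ if this class belongs to $X$, and let $[z]=0$ otherwise. The first case always occurs for $z\in fM\cap L_e$, because $T$ is constant on $\approx$-classes, zero on $Z$ and non-zero on $L_e$. Let $U^\flat$ be the subspace of $\Bbbk X$ spanned by
\begin{itemize}
\item the differences $[x]-[y]$ with $x,y\in fM\cap L_e$ and $x\sim y$, and
\item the elements $[z]$ with $z\in(fM\cap\til L_e)\setminus L_e$.
\end{itemize}

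Our last theorem is~\cite[Theorem~5.10]{MS}.

\begin{Thm}\label{t:quiver}
Let $M\in\mathbf{ER}$, and let $\Bbbk$ be a field of good characteristic that splits every maximal subgroup of $M$. The vertices of the quiver of $\Bbbk M$ are the pairs $(e,[V])$, where $e$ runs over idempotent representatives of the regular $\mathscr J$-classes and $[V]$ runs over the isomorphism classes of simple $\Bbbk G_e$-modules. The number of arrows from $(e,[V])$ to $(f,[W])$ is the multiplicity of $W\otimes D(V)$ in the $\Bbbk[G_f\times G_e]$-module $U^\flat$.
\end{Thm}

\begin{proof}
By Proposition~\ref{p:ER} and Theorem~\ref{t:reduction}, it suffices to prove that $U^\flat\cong f\Omega_e/fI(f)\Omega_e$.

Let $K=\ker T\subseteq\Bbbk Me$, and let $\pi\colon\Bbbk[fMe]\to\Bbbk X$ be the equivariant linear map with $\pi(z)=[z]$. Its kernel is spanned by $Z$ and the differences $zx-zy$ occurring in the definition of $\approx$. By Proposition~\ref{p:ER}, this says precisely that
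\[\ker\pi=fI(f)K.\]

Identify $\Bbbk\til L_e$, as a vector space, with the span of $\til L_e$ in $\Bbbk Me$. The quotient map $p\colon\Bbbk Me\to\Bbbk\til L_e$ then deletes the terms in $N_e$. Since $p$ is a module homomorphism with $p(K)=\Omega_e$, we have
\[f\Omega_e=p(fK),\qquad fI(f)\Omega_e=p(fI(f)K).\]
If $x\sim y$, then $T(fx)=T(fy)$. So either $fx$ and $fy$ both lie in $I(e)e$, or both lie in $L_e$ and $fx\sim fy$. Hence $f\Omega_e$ is spanned by $(fM\cap\til L_e)\setminus L_e$ and the differences $x-y$ with $x\sim y$ in $fM\cap L_e$. It follows that $\pi$ restricts to a surjection $f\Omega_e\to U^\flat$. This surjection is equivariant because $fM\cap\til L_e$ is invariant under $G_f\times G_e$.

It remains to identify its kernel, that is, to show that
\[f\Omega_e\cap fI(f)K=p(fI(f)K).\]
The left side is contained in the right side because $p$ fixes $f\Omega_e$. Conversely, let $w\in fI(f)K$. Each term $z$ of $w$ lies in $fI(f)$, and if $z\in N_e$, then $z\in zI(e)e\subseteq Z$ by Proposition~\ref{p:char}. Therefore $w-p(w)\in\Bbbk Z\subseteq fI(f)K$. So $p(w)$ lies in $fI(f)K$ as well as in $p(fK)=f\Omega_e$, and the proof is complete.
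\end{proof}

\end{document}
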